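\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dig}{dig}
\DeclareMathOperator{\CT}{CT}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}

\title{Distinguishing neighbors by sums from two-element edge lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(k,k')$-choosable if, from any lists of $k$ real weights on its vertices and $k'$ real weights on its edges, one can choose weights so that adjacent vertices have different total sums.
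Wong and Zhu conjectured that a single constant $k$ makes every graph $(k,2)$-choosable.
We prove this for every class of bounded chromatic number: each $q$-colorable graph is $(k,2)$-choosable with $k=\exp(O((\log q)^2))$, whatever its degrees.
In particular, one constant serves for all bipartite graphs.
For arbitrary graphs, we prove that two-element edge lists suffice, with no choice at the vertices, to separate the ends of every edge outside a fixed forest.
This follows from a theorem on matrices: every complex square matrix with nonzero diagonal entries has a nonzero minor whose complementary submatrix has nonzero permanent.
As a consequence, every locally finite graph has a total coloring from arbitrary two-element lists in which adjacent vertices differ in their own color or in the multiset of incident edge colors.
The $(k,2)$ conjecture for graphs of unbounded chromatic number is not settled here.
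\end{abstract}

\section{Introduction}\label{sec:introduction}
Graphs are simple, and they are finite unless we say otherwise.
For a \emph{total weighting} $w:V(G)\cup E(G)\to\mathbb R$, put
\[
s(v)=w(v)+\sum_{e\ni v}w(e).
\]
An edge $uv$ is a \emph{conflict} if $s(u)=s(v)$, and $w$ is \emph{proper} if it has no conflict.
The graph is \emph{$(k,k')$-choosable} if every assignment of $k$-element lists of real numbers to the vertices and $k'$-element lists to the edges admits a proper weighting.
Thus $(k,1)$-choosability is ordinary $k$-choosability.
We write $[n]=\{1,\ldots,n\}$.

A weighting-preserving automorphism preserves $s$.
A proper weighting therefore breaks every \emph{small} automorphism, meaning one that sends some vertex to a neighbor~\cite{KPW}.
Kwa\'sny and Stawiski~\cite{KS} studied this weaker requirement as evidence for the list conjectures about sums.
Lei, Wang and Zhao~\cite{LWZ} then showed that two-element edge lists break all small automorphisms of a connected countable graph, with five exceptions.
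They also showed that, for breaking automorphisms of a finite graph, any ordinary coloring can serve as a template for arbitrary lists of the same size.
We study the sum problem itself with two-element edge lists.

Wong and Zhu~\cite{WZ11}, and independently Przyby{\l}o and Wo\'zniak~\cite{PW}, conjectured that every graph is $(2,2)$-choosable.
Wong and Zhu also posed the weaker conjecture that every graph is $(k,2)$-choosable for some absolute constant $k$; see \cite[Conjecture~4(C)]{Zhu}.
Constant bounds are known when the edge lists are longer.
Every graph is $(2,3)$-choosable~\cite{WZ16}, and Zhu~\cite{Zhu}, improving on Cao~\cite{Cao}, proved that graphs without isolated edges are $(1,5)$-choosable.
Deng and Qiu~\cite{DQ} proved the $(2,2)$ conjecture when the two weights in every list differ by the same amount.
For unrestricted two-element edge lists, a greedy argument gives $k=d+1$ for $d$-degenerate graphs.
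We know of no earlier bound independent of the degrees, even for bipartite graphs.

Our first result uses an ordinary proper coloring as a template and removes all dependence on the degrees.

\begin{theorem}[Bounded chromatic number]\label{thm:chromatic}
For every $q\ge2$ there is an integer $k(q)=\exp(O((\log q)^2))$ such that every $q$-colorable graph is $(k(q),2)$-choosable.
In particular, the $(k,2)$ conjecture holds for bipartite graphs and for every class of bounded chromatic number.
\end{theorem}

The second weight on each edge is indispensable, since the choice number tends to infinity with the minimum degree even among bipartite graphs~\cite{AlonChoice}.

The proof makes all weights integers and determines the sums one digit at a time in a prime base.
Where many edges act on the same digit, we prescribe that digit according to the template.
Prescribing sums modulo an integer goes back to Karo\'nski, {\L}uczak and Thomason~\cite{KLT}.
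Thomassen, Wu and Zhang~\cite{TWZ} did so by means of modulo orientations, which were applied to weighted edges in~\cite{EJLT}.
The remaining edges are sparse at each digit, but there may be arbitrarily many digits.
We handle them by local changes, each of which settles half of the unsettled edges at a vertex, counted with the weights of Erd\H{o}s and Selfridge~\cite{ES}.

Our second result applies to every graph and makes no use of vertex lists.

\begin{theorem}[Conflicts in a forest]\label{thm:forest}
Every graph $G$ contains a forest $F$ with the following property.
Every assignment of one-element vertex lists and two-element edge lists admits a weighting all of whose conflicts belong to $F$.
\end{theorem}

Conflicts cannot always be avoided here: in $K_n$ with $n\ge2$, vertex weights $0$ and edge lists $\{0,1\}$, two vertices always have equal sums.
Weightings in which each class of equal sums induces a forest were studied, without lists, by Gao, Wang and Wu~\cite{GWW}.
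Both theorems have versions for locally finite graphs, and Theorem~\ref{thm:forest} strengthens the total-coloring theorem of~\cite{KS}; see Section~\ref{sec:graphs}.

We deduce Theorem~\ref{thm:forest} by the permanent method of Bartnicki, Grytczuk and Niwczyk~\cite{BGN}.
The difficulty in that method is to exclude cancellation in a signed permanent.
Our last main result does this from the positions of the nonzero entries, at the cost of a linearly independent set of rows.
Write $M[I,J]$ for the submatrix with rows $I$ and columns $J$.
The empty determinant and permanent equal $1$.

\begin{theorem}[Complementary minors]\label{thm:minors}
Let $M$ be a complex $n\times n$ matrix, and suppose that $\prod_i M_{i,\sigma(i)}\ne0$ for some permutation $\sigma$.
Then there are $I,J\subseteq[n]$ with $|I|=|J|$ such that
\[
\det M[I,J]\cdot\per M\bigl[[n]\setminus I,[n]\setminus J\bigr]\ne0 .
\]
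\end{theorem}

The proof combines the constant-term theorem of Duistermaat and van der Kallen~\cite{DvdK} with the method of Esnault, Schechtman and Viehweg~\cite{ESV} for complements of hyperplanes.
Sections~\ref{sec:digits}--\ref{sec:rounds} prove Theorem~\ref{thm:chromatic} and are independent of Section~\ref{sec:minors}, which proves Theorem~\ref{thm:minors}.

\section{Digits, cores and switches}\label{sec:digits}
Throughout Sections~\ref{sec:digits}--\ref{sec:rounds}, fix $q\ge2$, a graph $G=(V,E)$ and a proper coloring $f:V\to[q]$.
Choose a prime $p$ with $4q<p<8q$, so that $p\ge11$, and put
\begin{equation}\label{eq:constants}
R=24p^3,\qquad T=\lceil10^5\ln p\rceil,\qquad k=RTp^{T}+1 .
\end{equation}
Then $k=\exp(O((\log q)^2))$.
Fix lists $L$ of size $k$ on the vertices and size $2$ on the edges.

\begin{lemma}[Integer lists]\label{lem:integers}
We may assume that every vertex list consists of nonnegative integers and that $L(e)=\{0,\sigma_e\}$ for a positive integer $\sigma_e$.
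\end{lemma}
\begin{proof}
The numbers in the lists span a finite-dimensional vector space over $\mathbb Q$.
Any rational linear functional outside finitely many proper subspaces is injective on these numbers, and after scaling it maps them to integers.
Sums with different images are different, so it suffices to treat the image lists.
Subtract the smaller weight of each edge from its list, and add it to the lists of both ends.
Finally, add one large integer to all vertex lists.
These operations do not affect properness.
\end{proof}

A weighting is now a choice of $y_v\in L(v)$ and $x_e\in\{0,1\}$, with $s(v)=y_v+\sum_{e\ni v}x_e\sigma_e$.
Write $\sigma_e=p^ju$ with $p\nmid u$.
We call $j$ the \emph{level} of $e$, and the class $a_e\in\Fp\setminus\{0\}$ of $u$ its \emph{residue}.
Let $\dig_j n\in\Fp$ be the class of $\lfloor n/p^j\rfloor$.
Then
\begin{equation}\label{eq:digit}
\dig_j s(v)=\gamma_j(v)+\dig_j y_v+\sum_{\substack{e\ni v\\ e\text{ of level }j}}a_ex_e ,
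\end{equation}
where the carry
\[
\gamma_j(v)=\dig_j\Bigl((y_v\bmod p^j)+\sum_{\substack{e\ni v\\ e\text{ of level}<j}}x_e\sigma_e\Bigr)
\]
depends only on lower digits of $y_v$ and on edges of lower level.
The \emph{contribution} of a set $A$ of edges of level $j$ is the vector in $\Fp^V$ with coordinates $\sum_{e\in A,\,e\ni v}a_ex_e$.
Let $\one_v$ be the unit vector at $v$.

We use the following theorem of Lov\'asz, Thomassen, Wu and Zhang.

\begin{theorem}[\cite{LTWZ}]\label{thm:LTWZ}
Let $m\ge3$ be odd, let $C$ be a $(3m-3)$-edge-connected graph, and let $\beta:V(C)\to\mathbb Z/m\mathbb Z$ have sum zero.
Then $C$ has an orientation with $d^+(v)-d^-(v)\equiv\beta(v)\pmod m$ for every $v$.
\end{theorem}

A \emph{core} is a $(3p-3)$-edge-connected bipartite subgraph of $G$, with at least two vertices, whose edges all have the same level and the same residue.
Fix a maximal family of pairwise edge-disjoint cores.
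Let $P_j$ be the set of vertices lying in its members of level $j$, and call the edges of its members \emph{core edges}.
Let $H$ be the spanning subgraph formed by all other edges, and $H_j$ its spanning subgraph of edges of level $j$.

\begin{lemma}[Cores]\label{lem:cores}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item A subgraph of $H_j$ with $n$ vertices has at most $6p^2n$ edges.
\item The set $P_j$ has a partition into \emph{cells}, each of size at least $p$, with the following property.
Every vector supported on $P_j$ whose sum on each cell is zero is the contribution of the core edges of level $j$, for some choice of their variables.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that a graph on $n\ge1$ vertices has no $(3p-3)$-edge-connected subgraph with at least two vertices.
Splitting along a cut of size at most $3p-4$ and using induction shows that it has at most $(3p-4)(n-1)$ edges.
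For each of the $p-1$ residues, apply this to a bipartite subgraph containing at least half of the given edges of that residue.
This is permitted because $H$ contains no core.
The total is at most $2(p-1)(3p-4)n\le6p^2n$.

(ii) Let $C$ be a core with sides $A,A'$ and residue $a$.
Let $z$ be supported on $V(C)$ with $\sum_{v\in A}z(v)=\sum_{v\in A'}z(v)$.
Define
\[
\beta(v)=2a^{-1}z(v)-d_C(v)\quad(v\in A),\qquad
\beta(v)=d_C(v)-2a^{-1}z(v)\quad(v\in A').
\]
These values sum to zero in $\Fp$.
Take the orientation given by Theorem~\ref{thm:LTWZ}, and put $x_e=1$ exactly for the edges directed from $A$ to $A'$.
The contribution of $C$ is then $z$.

The chosen cores are edge-disjoint, so every vector in the sum $\Lambda$ of these subspaces, over the cores of level $j$, is a contribution.
Let the cells be the classes of the equivalence relation $\one_u-\one_v\in\Lambda$ on $P_j$.
Every vector with zero sum on each cell lies in $\Lambda$.
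Each cell contains a side of a core, and a side has at least $3p-3$ vertices because $G$ is simple.
\end{proof}

For each $j$, fix a permutation $\pi_j$ of $P_j$ that preserves the cells and has no fixed point.
A \emph{switch} of level $j$ is a choice between two states, \emph{off} and \emph{on}.
Turning it on adds a vector $\xi$, its \emph{effect}, to the digits in \eqref{eq:digit}.
We use three kinds.
\begin{itemize}
\item A \emph{core switch} $(j,v)$, for $v\in P_j$, has effect $\one_v-\one_{\pi_j(v)}$. It will be realized by Lemma~\ref{lem:cores}(ii).
\item An \emph{edge switch} is an edge $uv$ of $H_j$ with $u,v\notin P_j$. Its states are $x_{uv}=0$ and $x_{uv}=1$, and its effect is $a_{uv}(\one_u+\one_v)$.
\item A \emph{path switch} is a pair of edges $uh,vh$ of $H_j$ with a common residue $a$ and with $u,v\notin P_j$. Its states are $(x_{uh},x_{vh})=(0,1)$ and $(1,0)$, and its effect is $a(\one_u-\one_v)$.
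\end{itemize}
The two vertices in the support of $\xi$ are the \emph{ends} of the switch.
The middle vertex of a path switch is not an end.
Since $p$ is odd and $G$ is simple, a switch of level $j$ satisfies
\begin{equation}\label{eq:separates}
\xi(v)\ne\xi(w)\quad\text{whenever $v$ is an end and $vw$ is an edge whose level is not $j$.}
\end{equation}

\section{Blocks with many switches}\label{sec:blocks}
Let $t(v)$ be the number of levels $j$ with $v\in P_j$.
For $v\in U\subseteq V$, put
\[
W_U(v)=d_{H[U]}(v)+R\,t(v).
\]
We first find a subset of $U$ that has many switches and can use them without affecting the rest of $U$.

\begin{lemma}[Many switches]\label{lem:switches}
For every nonempty $U\subseteq V$, there are a nonempty $B\subseteq U$ and a family $\cS$ of switches with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No switch in $\cS$ has an end in $U\setminus B$.
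Each core switch $(j,v)\in\cS$ has $v\in B$.
The other switches have both ends in $B$ and use pairwise disjoint sets of edges of $H[U]$.
\item At each level, every vertex is an end of at most two switches in $\cS$.
\item Every $v\in B$ is an end of switches in $\cS$ at no fewer than $W_U(v)/(4R)$ different levels.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a level $j$.
Take the $d_j=|P_j\cap U|$ core switches $(j,v)$ with $v\in U$.
Take also the edges of a maximal matching in $H_j[U\setminus P_j]$, say $\mu_j$ of them, as edge switches.
Let $Q$ consist of $P_j\cap U$ and the matched vertices.
Every other nonisolated vertex of $H_j[U]$ has an edge to $Q$; choose one such edge for each of them.
Among the chosen edges with a given end in $Q$ and a given residue, pair up all but at most one.
This gives $\nu_j$ path switches, say.

The resulting family $\cS_j$ satisfies (ii), and its switches share no edges.
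If $H_j[U]$ has $n_j$ nonisolated vertices, then
\[
n_j\le |Q|+(p-1)|Q|+2\nu_j=p(d_j+2\mu_j)+2\nu_j\le2p|\cS_j|.
\]
By Lemma~\ref{lem:cores}(i), the degree sum of $H_j[U]$ is at most $12p^2n_j\le R|\cS_j|$.
Also $\sum_{v\in U}t(v)=\sum_jd_j$.
Hence $\cS^*=\bigcup_j\cS_j$ satisfies
\begin{equation}\label{eq:count}
\sum_{v\in U}W_U(v)\le2R|\cS^*|.
\end{equation}

Start with $B=U$ and $\cS=\cS^*$.
As long as some $v\in B$ is an end of fewer than $W_U(v)/(2R)$ switches in $\cS$, remove $v$ from $B$ and remove those switches from $\cS$.
Every switch in $\cS^*$ has an end in $U$, so exhausting $B$ would contradict \eqref{eq:count}.
The final $B$ and $\cS$ satisfy (i) and (ii).
Each $v\in B$ is an end of at least $W_U(v)/(2R)$ switches in $\cS$, so (iii) follows from (ii).
\end{proof}

Given $U,B,\cS$ as in the lemma, partition the edges of $H[U]$ that meet $B$ into sets $E_v$, $v\in B$.
An edge with one end in $B$ goes to that end.
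An edge with both ends in $B$ goes to an end at which $W_U$ is larger, with ties broken arbitrarily.

An \emph{allocation} either discards each switch of $\cS$ or gives it to one of its ends.
A level $j$ is \emph{clean} for $e\in E_v$ if the following three conditions hold:
\begin{itemize}
\item $j$ is not the level of $e$;
\item exactly one undiscarded switch of level $j$ has an end in $e$;
\item that switch is given to $v$.
\end{itemize}
Let $c_e$ be the number of clean levels for $e$.

\begin{lemma}[Allocation]\label{lem:allocation}
If $W_U(v)>RT$ for all $v\in U$, then some allocation satisfies
\[
\sum_{e\in E_v}2^{-c_e}<1\qquad(v\in B).
\]
\end{lemma}
\begin{proof}
Choose among the three possibilities for each switch uniformly and independently.
For $e\in E_v$, put $W_e=W_U(v)$.
Let $J_e$ be the set of levels, other than that of $e$, at which $v$ is an end of a switch in $\cS$.
Put $m_e=|J_e|$.
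Lemma~\ref{lem:switches}(iii) and $T\ge20$ give
\[
m_e\ge \frac{W_e}{4R}-1\ge\frac{W_e}{5R}.
\]
At most four switches of a given level have an end in $e$.
Thus each level in $J_e$ is clean with probability at least $3^{-4}$, independently of the other levels.
Let $A_e$ be the event $2^{-c_e}\ge1/W_e$.
Markov's inequality gives
\begin{equation}\label{eq:probability}
\Pr(A_e)\le W_e\,\mathbb E\,2^{-c_e}\le W_e\Bigl(1-\frac1{162}\Bigr)^{m_e}\le W_e\exp(-m_e/162).
\end{equation}

The event $A_e$ is determined by the at most $4m_e$ switches that have an end in $e$ and a level in $J_e$.
Write $e'\sim e$ if $e'\ne e$ and the two determining sets intersect.
By the Lov\'asz Local Lemma~\cite[Lemma~5.1.1]{AS}, all the events can be avoided if there are $z_e\in[0,1)$ with
\begin{equation}\label{eq:LLL}
\Pr(A_e)\le z_e\prod_{e'\sim e}(1-z_{e'}).
\end{equation}
Take $z_e=W_e^{-2}$.
If a switch belongs to the determining set of $A_{e'}$, then it has an end $u\in e'$, and $u\in B$ by Lemma~\ref{lem:switches}(i).
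At most $W_U(u)$ of our edges contain $u$, and each of them has $W_{e'}\ge W_U(u)$ by the definition of the sets $E_v$.
The sum of $z_{e'}$ over all events involving a given switch is therefore at most $2/(RT)$.
Using $1-z\ge\exp(-2z)$ for $0\le z\le1/2$, we obtain
\[
\prod_{e'\sim e}(1-z_{e'})\ge\exp\Bigl(-\frac{16m_e}{RT}\Bigr)\ge\exp(-m_e/324).
\]
In view of \eqref{eq:probability}, it remains to check $3\ln W_e\le m_e/324$.
Put $\tau=W_e/R$, so that $\tau>10^5\ln p$.
It suffices to have $4860\ln(R\tau)\le\tau$.
This holds because
\[
4860\ln R\le24300\ln p\le\tau/4
\qquad\text{and}\qquad
4860\ln\tau\le3\tau/4\quad(\tau\ge10^5).
\]
Thus \eqref{eq:LLL} holds, and some allocation has $2^{-c_e}<1/W_e$ for every $e$.
The conclusion follows from $|E_v|\le W_U(v)$.
\end{proof}

\section{Choosing the digits}\label{sec:rounds}

\begin{proof}[Proof of Theorem~\ref{thm:chromatic}]
We keep the notation of the last two sections and construct a proper weighting.

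\smallskip\noindent\emph{The blocks.}
Put $U_1=V$.
While $U_i\ne\emptyset$, define a nonempty block $B_i\subseteq U_i$ as follows, and put $U_{i+1}=U_i\setminus B_i$.
\begin{itemize}
\item If some $v\in U_i$ has $W_{U_i}(v)\le RT$, put $B_i=\{v\}$ and call $v$ a \emph{list vertex}.
Let $E_v$ be the set of edges of $H[U_i]$ at $v$.
Then $|E_v|\le RT$ and $t(v)\le T$.
\item Otherwise take $B_i$, a family of switches, the sets $E_v$ and an allocation from Lemmas~\ref{lem:switches} and~\ref{lem:allocation}, applied to $U_i$.
Call the members of $B_i$ \emph{switch vertices}, and fix their weights $y_v$ arbitrarily.
\end{itemize}
Let $B_1,\ldots,B_r$ be the blocks.
The sets $E_v$, $v\in V$, partition $E(H)$.
Every edge used by a switch of $B_i$ lies in $H[U_i]$ and meets $B_i$, so different switches never use the same edge.
A core switch $(j,v)$ can belong only to the block containing $v$.

\smallskip\noindent\emph{The invariants.}
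Choose $j^*$ so that all levels are at most $j^*$ and all vertex weights are smaller than $p^{j^*+1}$.
In round $j=0,1,\ldots,j^*$, we fix the variables of the edges of level $j$, and the digit $\dig_j y_v$ of every list vertex.
By \eqref{eq:digit}, this determines $\dig_j s(v)$ for every $v$, whatever happens in later rounds.
Call an edge \emph{settled} once its ends have received different digits in some round.
It suffices to settle every edge.

For a list vertex $v$, let $Y_v$ be the set of weights in $L(v)$ that agree with the digits chosen so far.
Let $n_v$ count the unsettled edges in $E_v$, and let $t_j(v)$ count the levels $i\ge j$ with $v\in P_i$.
For an edge assigned to a switch vertex, let $c_e(j)$ count its clean levels that are at least $j$.
Before round $j$ we maintain
\begin{align}
|Y_v|&>p^{t_j(v)}n_v&&\text{for each list vertex $v$},\label{eq:listinv}\\
\sum_{\substack{e\in E_v\\ e\text{ unsettled}}}2^{-c_e(j)}&<1&&\text{for each switch vertex $v$}.\label{eq:switchinv}
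\end{align}
For $j=0$, these follow from \eqref{eq:constants} and Lemma~\ref{lem:allocation}.

During round $j$, let $D(v)$ denote the current value of the right side of \eqref{eq:digit}, with undecided terms counted as zero.
The round has four steps.

\smallskip\noindent\emph{Step 1: initial choices.}
Set every switch of level $j$ off, and put $x_e=0$ on the other edges of $H_j$.
For each list vertex $v\in P_j$, choose as $\dig_jy_v$ a digit that occurs most often in $Y_v$.
This divides $|Y_v|$ by at most $p$, while $t_{j+1}(v)=t_j(v)-1$.
Thus \eqref{eq:listinv} is preserved for these vertices.

\smallskip\noindent\emph{Step 2: the template.}
For $v\in P_j$, choose a target in $\{4f(v)-3,\,4f(v)-2\}$ so that, on each cell, the targets and the values $D(v)$ have the same sum modulo $p$.
This is possible because a cell has at least $p$ vertices.
Let $z$ be the vector of targets minus current values on $P_j$, and zero elsewhere.
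Add $z$ to $D$, as the provisional contribution of the core edges of level $j$.

\smallskip\noindent\emph{Step 3: the blocks act.}
The blocks act in the order $B_r,B_{r-1},\ldots,B_1$.
The action of $B_i$ will not change $D$ on $U_{i+1}$.
Consequently, once $B_i$ has acted, the values of $D$ on $U_i$ are final for this round.

Suppose first that $B_i=\{v\}$ for a list vertex $v$.
If $v\in P_j$, it does nothing further.
Otherwise, for $\alpha\in\Fp$, let $Y^\alpha$ be the set of weights in $Y_v$ with $j$th digit $\alpha$.
Let $n^\alpha$ count the unsettled edges $vw\in E_v$ with $D(w)=D(v)+\alpha$.
Then $\sum_\alpha|Y^\alpha|=|Y_v|$ and $\sum_\alpha n^\alpha=n_v$.
By \eqref{eq:listinv}, some $\alpha$ has
\[
|Y^\alpha|>p^{t_j(v)}n^\alpha .
\]
Choose $\dig_jy_v=\alpha$.
Exactly $n^\alpha$ edges of $E_v$ remain unsettled, so \eqref{eq:listinv} is preserved.

Suppose next that $B_i$ consists of switch vertices.
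For $v\in B_i$, let $E_v'$ be the set of unsettled edges in $E_v$ for which $j$ is clean.
If $E_v'\ne\emptyset$, exactly one switch of level $j$ in this block has been given to $v$.
We let $v$ choose its state, and all switches not treated in this way stay off.
By cleanliness, no choice of another vertex in $B_i$ affects an end of an edge in $E_v'$.
By \eqref{eq:separates}, each edge of $E_v'$ is settled by at least one of the two states.

Give each $e\in E_v'$ the weight $2^{-c_e(j)}$, and choose a state that leaves at most half of their total weight unsettled.
The weights of the surviving edges of $E'_v$ double on passing from $j$ to $j+1$, and the other terms in \eqref{eq:switchinv} do not increase.
Thus \eqref{eq:switchinv} is preserved.
By Lemma~\ref{lem:switches}(i), these choices do not change $D$ on $U_{i+1}$.

\smallskip\noindent\emph{Step 4: the core edges.}
The sum of $z$ and the effects of the core switches that are on has zero sum on every cell.
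Use Lemma~\ref{lem:cores}(ii) to make it the contribution of the core edges of level $j$.
Now $D(v)=\dig_js(v)$ for every $v$.

In Step~3, a value $D(v)$ with $v\in P_j$ was affected only by core switches.
It was increased by one at most once and decreased by one at most once.
Hence
\[
\dig_js(v)\in\{4f(v)-4,\ldots,4f(v)-1\}\qquad(v\in P_j).
\]
These sets are disjoint for different colors, because $4q<p$.
As $f$ is proper, every core edge of level $j$ is settled.

\smallskip\noindent\emph{Conclusion.}
After round $j^*$, each set $Y_v$ has at most one element.
Thus \eqref{eq:listinv} gives $|Y_v|=1$ and $n_v=0$, and in particular $y_v\in L(v)$.
Every unsettled edge would contribute $1$ to \eqref{eq:switchinv}, so none is assigned to a switch vertex either.
All edges of $H$ and all core edges are settled, and the weighting is proper.
\end{proof}

\section{Determinants and complementary permanents}\label{sec:minors}
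Write $\CT(g)$ for the constant term of a Laurent polynomial $g$.
Its \emph{Newton polytope} is the convex hull of the exponent vectors of its monomials.

\begin{theorem}[Duistermaat and van der Kallen~\cite{DvdK}]\label{thm:DvdK}
If the Newton polytope of $g\in\mathbb C[x_1^{\pm1},\ldots,x_r^{\pm1}]$ contains the origin, then $\CT(g^N)\ne0$ for some $N\ge1$.
\end{theorem}

We descend from this unknown power $N$ to the first power by means of two standard facts about logarithmic forms.
Let $Y$ be a smooth complex projective variety of dimension $r$, and let $Z=\bigcup_\kappa Z_\kappa$ be a divisor with simple normal crossings.
Sheaves are taken in the analytic topology.
In local coordinates with $Z=\{z_1\cdots z_m=0\}$, the sheaf $\Omega_Y^a(\log Z)$ has a basis consisting of the $a$-fold wedge products of
\begin{equation}\label{eq:logbasis}
\frac{dz_1}{z_1},\ldots,\frac{dz_m}{z_m},\ dz_{m+1},\ldots,dz_r .
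\end{equation}
The first fact is the one used in~\cite{ESV}.

\begin{lemma}[Logarithmic forms of an arrangement]\label{lem:logforms}
Suppose that $Y\setminus Z$ is the complement in $\mathbb C^r$ of the zero sets of finitely many nonzero affine functions $y$.
Then $H^i(Y,\Omega_Y^a(\log Z))=0$ for $i>0$, and $H^0(Y,\Omega_Y^a(\log Z))$ is spanned by the $a$-fold wedge products of the forms $dy/y$.
\end{lemma}
\begin{proof}
Deligne's degeneration theorem~\cite[Corollaire~3.2.13]{Deligne} gives
\[
\dim H^a(Y\setminus Z,\mathbb C)=\sum_{i=0}^{a}\dim H^i\bigl(Y,\Omega_Y^{a-i}(\log Z)\bigr)
\]
for every $a\ge0$.
The stated wedge products are global sections of $\Omega_Y^a(\log Z)$.
By Brieskorn's theorem~\cite[Lemme~5]{Brieskorn}, their classes span $H^a(Y\setminus Z,\mathbb C)$.
Their span therefore accounts for the whole right side.
\end{proof}

For an integer vector $b=(b_\kappa)$, put
\[
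\cK(b)=\Omega_Y^\bullet(\log Z)\otimes\mathcal O_Y\Bigl(-\sum_\kappa b_\kappa Z_\kappa\Bigr).
\]
This is a complex of sheaves of meromorphic forms under $d$.
Locally its sections are sums of terms $z_1^{b_1}\cdots z_m^{b_m}h\,\zeta$, where $h$ is holomorphic and $\zeta$ is a wedge product of forms in \eqref{eq:logbasis}.
The second fact is a special case of~\cite[Section~2]{EV}.

\begin{lemma}[Changing one order]\label{lem:order}
Suppose that $b_\kappa\ne0$, and obtain $b^+$ from $b$ by increasing $b_\kappa$ by one.
Then the inclusion $\cK(b^+)\subseteq\cK(b)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The quotient is supported on $Z_\kappa$, which we write locally as $\{z_1=0\}$.
Contraction $\iota$ with $z_1\partial/\partial z_1$ preserves both complexes.
The Lie derivative $d\iota+\iota d$ annihilates the forms \eqref{eq:logbasis}, so it acts on the quotient as multiplication by $b_\kappa$.
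Since $b_\kappa\ne0$, the quotient complex has exact stalks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minors}]
The case $n=1$ is immediate, so put $r=n-1\ge1$.
After permuting columns, all $M_{ii}$ are nonzero.
Set $x_n=1$, and on the torus $\mathbb T=(\mathbb C^*)^r$ define
\[
\ell_i=\sum_{j=1}^nM_{ij}x_j,\qquad
g=\prod_{i=1}^n\frac{\ell_i}{x_i},\qquad
\omega=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_r}{x_r}.
\]
Each factor $\ell_i/x_i$ has nonzero constant term.
The Newton polytope of a product is the Minkowski sum of those of its factors, so that of $g$ contains the origin.
By Theorem~\ref{thm:DvdK}, fix $N\ge1$ with $\CT(g^N)\ne0$.

Let $X=\{x\in\mathbb T:g(x)\ne0\}$.
By resolution of singularities~\cite{Hironaka}, there is a birational morphism $\rho:Y\to\mathbb P^r$, with $Y$ smooth and projective, which is an isomorphism over $X$ and for which $Z=Y\setminus\rho^{-1}(X)$ has simple normal crossings.
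We use the same symbols for functions and forms and for their pullbacks.

By Lemma~\ref{lem:logforms}, the space $H^0(Y,\Omega_Y^r(\log Z))$ is spanned by the forms
\[
\eta_{I,J}=\bigwedge_{i\in I}\frac{d\ell_i}{\ell_i}\wedge\bigwedge_{j\in[r]\setminus J}\frac{dx_j}{x_j},
\qquad I\subseteq[n],\quad J\subseteq[r],\quad |I|=|J|.
\]
Expanding the wedge product gives $g\eta_{I,J}=g_{I,J}\,\omega$, where
\[
g_{I,J}=\pm\det M[I,J]\;\frac{\prod_{i\in[n]\setminus I}\ell_i}{\prod_{j\in[n]\setminus J}x_j}.
\]
This is a Laurent polynomial, and
\begin{equation}\label{eq:CT}
\CT(g_{I,J})=\pm\det M[I,J]\cdot\per M\bigl[[n]\setminus I,[n]\setminus J\bigr].
\end{equation}
It suffices to show that $\CT(g^N)$ is a linear combination of the numbers \eqref{eq:CT}.

Let $b_\kappa$ be the order of $g$ along $Z_\kappa$.
Since $g$ has no zero or pole on $X$, we have $\cK(b)=g\,\Omega_Y^\bullet(\log Z)$.
By Lemma~\ref{lem:logforms}, the terms of this complex have no higher cohomology.
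Every class in the hypercohomology $\mathbb H^r(Y,\cK(b))$ is therefore represented by a form $g\eta$, with $\eta$ in the span of the $\eta_{I,J}$.

Put $b'_\kappa=\min\{b_\kappa,Nb_\kappa\}$.
We can pass from $b'$ to $b$ by repeatedly increasing a negative coordinate by one.
By Lemma~\ref{lem:order}, the inclusion $\cK(b)\subseteq\cK(b')$ is a quasi-isomorphism.
The form $g^N\omega$ is a global section of the top term of $\cK(b')$.
Hence, for some $\eta$ as above, the form
\[
\theta=g^N\omega-g\eta
\]
has class zero in $\mathbb H^r(Y,\cK(b'))$.

Let $\mathbb T'=\rho^{-1}(\mathbb T)$.
The function $g$ is holomorphic on $\mathbb T'$ and vanishes on $Z\cap\mathbb T'$.
Thus $b'_\kappa\ge1$ for every component $Z_\kappa$ meeting $\mathbb T'$.
It follows that the restriction of $\cK(b')$ to $\mathbb T'$ is a subcomplex of the holomorphic de Rham complex of $\mathbb T'$.
The de Rham class of $\theta$ in $H^r(\mathbb T',\mathbb C)$ is therefore zero.

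The form $\theta$ is holomorphic on $\mathbb T$ itself.
The map $\rho:\mathbb T'\to\mathbb T$ is proper and is an isomorphism outside a set of measure zero.
For every closed, compactly supported smooth $r$-form $\psi$ on $\mathbb T$, Stokes' theorem now gives
\[
\int_{\mathbb T}\theta\wedge\psi=\int_{\mathbb T'}\rho^*\theta\wedge\rho^*\psi=0.
\]
By Poincar\'e duality, $\theta$ is exact on $\mathbb T$.
Its integral over $|x_1|=\cdots=|x_r|=1$ is therefore zero.
This expresses $\CT(g^N)$ as a linear combination of the numbers \eqref{eq:CT}, so one of them is nonzero.
\end{proof}

\section{Graph applications}\label{sec:graphs}

\subsection{Confining the conflicts to a forest}
Two edges are \emph{adjacent} if they have exactly one common end.

\begin{lemma}[Adjacent representatives]\label{lem:representatives}
If a connected graph $G$ contains a cycle, then $E(G)$ has a permutation sending every edge to an adjacent edge.
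\end{lemma}
\begin{proof}
For $A\subseteq E(G)$, let $N(A)$ be the set of edges adjacent to a member of $A$.
By Hall's theorem, it suffices to exclude $|N(A)|<|A|$.
In that case $A'=A\setminus N(A)$ is a matching with $N(A')\subseteq N(A)\setminus A$, so $|N(A')|<|A'|$.

If $A'$ is perfect, then $|N(A')|=|E(G)|-|A'|\ge|A'|$, because $|E(G)|\ge|V(G)|$.
Otherwise contract every edge of $A'$ and identify all unmatched vertices.
The result is a connected multigraph on $|A'|+1$ vertices whose nonloop edges belong to $N(A')$.
Again $|N(A')|\ge|A'|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
We may treat the components separately, and for a tree we take $F=G$.
So let $G$ be connected and contain a cycle.
Orient its edges arbitrarily, and for an edge $e$ directed from $u$ to $v$, put
\[
\ell_e=\sum_{e'\ni u}x_{e'}-\sum_{e'\ni v}x_{e'} .
\]
Let $M$ be the square matrix of coefficients of these forms.
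Its entry in position $(e,e')$ is $\pm1$ if the two edges are adjacent, and is zero otherwise.
By Lemma~\ref{lem:representatives}, Theorem~\ref{thm:minors} applies and gives sets $I,J\subseteq E(G)$.

The forms $\ell_e$ with $e\in I$ are linearly independent, since $\det M[I,J]\ne0$.
The forms along a cycle have a vanishing signed sum, so $I$ is the edge set of a forest $F$.
This forest does not depend on the lists.

Given the vertex weights, consider the polynomial
\[
\prod_{e=uv\notin I}\bigl(\ell_e+w(u)-w(v)\bigr),
\]
with each edge written in its chosen direction.
The monomial $\prod_{e\notin J}x_e$ has maximum degree, and its coefficient is the nonzero complementary permanent.
The Combinatorial Nullstellensatz~\cite[Theorem~1.2]{AlonCN} says that a polynomial with a nonzero monomial $\prod x_e^{t_e}$ of maximum degree does not vanish on a product of sets of sizes greater than $t_e$.
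Hence some choice from the edge lists makes the displayed product nonzero.
This choice has no conflict outside $F$.
\end{proof}

\subsection{Locally finite graphs and small automorphisms}

\begin{corollary}[Locally finite graphs]\label{cor:locallyfinite}
Let $G$ be locally finite.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $G$ is $q$-colorable, where $q\ge2$, then it is $(k(q),2)$-choosable.
\item Every assignment of one-element vertex lists and two-element edge lists admits a weighting whose conflicts contain no cycle.
\end{enumerate}
\end{corollary}
\begin{proof}
The product of the lists is compact.
Each requirement, that a given edge is not a conflict or that a given cycle does not consist of conflicts, depends on finitely many coordinates.
For finitely many requirements, take a finite subgraph containing all edges incident with the vertices involved.
Theorem~\ref{thm:chromatic} or Theorem~\ref{thm:forest} satisfies them there, and compactness completes the proof.
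\end{proof}

Kwa\'sny and Stawiski~\cite{KS} proved that total colorings from two-element lists can break all small automorphisms of a locally finite graph.
The next corollary achieves this using only the colors at each vertex and on its incident edges.

\begin{corollary}[Local distinction]\label{cor:local}
Assign two-element lists of colors to the vertices and edges of a locally finite graph.
There is a coloring from these lists in which any two adjacent vertices differ in their own color or in the multiset of colors on their incident edges.
In particular, no small automorphism preserves it.
\end{corollary}
\begin{proof}
Each component is countable, so its edge colors can be encoded by distinct real numbers.
Apply Corollary~\ref{cor:locallyfinite}(ii) with all vertex weights zero.
The ends of an edge that is not a conflict have different incidence multisets.
Root each tree of the conflict forest, and give every vertex a color from its list different from that of its parent.
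\end{proof}

\section{Further questions}\label{sec:questions}
We have not proved the $(k,2)$ conjecture for all graphs, and Theorem~\ref{thm:chromatic} does not give $k=2$ even for bipartite graphs.
The chromatic number enters only through the core edges, where we reserve four digits for each color.
Complete graphs leave no room for such a loss: with edge lists $\{0,1\}$ and vertex lists $\{0,\ldots,k-1\}$, the $n$ vertices of $K_n$ have only $n+k-1$ possible sums.
A natural intermediate question is whether $k$ can be bounded in terms of the clique number.

Theorem~\ref{thm:forest} approaches the $(2,2)$ conjecture from the other side, since it leaves fewer conflicts than there are vertices and has not yet used the vertex lists.
Changing a vertex weight may, however, create conflicts outside the forest.
It remains to determine whether the edge weights can be chosen so as to prevent this.

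\section{AI Declaration}
The results in this manuscript were obtained and written up by an AI system.

\end{document}
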